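\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\head}[1]{\par\vspace{0.8cm}\noindent{\large\bf #1}\par\nopagebreak\vspace{0.3cm}\noindent}
\begin{document}

\noindent
{\LARGE\bf On Zong's Bounds for Translative Packings

\medskip\noindent
of Tetrahedra and Cuboctahedra}

\vspace{0.6cm}\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} Hilbert's 18th problem asks how densely space can be packed with tetrahedra.
For packings by translates of a tetrahedron $T$ and of a cuboctahedron $C$, Zong proved the
density bounds $\delta^t(T)\le 0.3840610\cdots$ and $\delta^t(C)\le 0.9601527\cdots$ by a long
case analysis. This paper gives a short elementary proof of the slightly stronger bounds
$$\delta^t(T)\le \frac{8}{21}=0.3809523\cdots \qquad {\rm and}\qquad
\delta^t(C)\le \frac{20}{21}=0.9523809\cdots .$$
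The proof replaces each cuboctahedron by a square column, so that the only volumes to be
estimated are those of four rectangular boxes. No computer is needed.

\head{1. Introduction}%
The densest packing of regular tetrahedra, either freely rotated or in a prescribed position, is
one of the questions in the 18th problem of Hilbert \cite{hilb}. Its history is told by Lagarias
and Zong \cite{lazo}. We are concerned with the second version, in which only translations are
allowed.

For a convex body $K$ in $\mathbb{E}^3$, let $\delta^t(K)$ and $\delta^l(K)$ be the greatest
densities of its translative packings and of its lattice packings. Both are affine invariants,
and $\delta^l(K)\le \delta^t(K)$. Write $T$ for a regular tetrahedron and $C$ for a regular
cuboctahedron. In 1904, Minkowski \cite{mink} observed that $K+X$ is a packing exactly when
$\frac12(K-K)+X$ is one. As $T-T$ is a cuboctahedron, the problems for $T$ and for $C$ are
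equivalent. In 1962, Groemer \cite{groe} found a lattice packing of $T$ with density $18/49$,
and in 1970 Hoylman \cite{hoyl} showed that it is optimal among lattices. Hence
$$\delta^l(C)=\frac{45}{49}\qquad {\rm and}\qquad \delta^l(T)=\frac{18}{49}.\eqno (1.1)$$

In 2012, Zong \cite{zong} conjectured that these are also the translative densities, and proved
$$\delta^t(C)\le \frac{90\sqrt{10}}{95\sqrt{10}-4}\qquad {\rm and}\qquad
\delta^t(T)\le \frac{36\sqrt{10}}{95\sqrt{10}-4}.\eqno (1.2)$$
He attached to each cuboctahedron the empty shadow that it casts in a fixed direction, an idea
whose planar form he attributes to L. Fejes T\'oth \cite{feje}. He then minimized the volume of a
quarter of this shadow through more than twenty cases. Later, Dostert, Guzm\'an, de Oliveira Filho
and Vallentin \cite{dgov} lowered the two bounds to $0.9364\cdots$ and $0.3745\cdots$. They used
the linear programming bound of Cohn and Elkies \cite{coel}, with an auxiliary function that is
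found by semidefinite programming and verified by computer.

\medskip
The present paper keeps Zong's idea of a shadow and changes it in two ways. First, the shadows
are cast by the circumscribed cubes. These cubes may overlap, but only at their corners and only
in small boxes. Second, the four upper corners of a cube are treated together. The next cube
above gives one linear inequality for each corner that it meets, and its horizontal position
cancels when the four inequalities are added. This leads to the following result.

\medskip\noindent
{\bf The Main Theorem.}
$$\delta^t(C)\le \frac{20}{21}\qquad {\it and}\qquad \delta^t(T)\le \frac{8}{21}.$$

\medskip
Since $20/21=90/94.5$, $8/21=36/94.5$ and $95-4/\sqrt{10}<94$, we obtain at once

\medskip\noindent
{\bf Corollary 1.1.} {\it Both bounds in $(1.2)$ hold, with strict inequality.}

\medskip\noindent
{\bf Remark 1.1.} {\it The computer-assisted bounds of \cite{dgov} remain stronger than the Main
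Theorem. What is gained here is the simplicity of the proof, which uses no result of \cite{zong}
or \cite{dgov}.}

\head{2. Method and Notation}%
For ${\bf x}=(x,y,z)$ put $\|{\bf x}\|_1=|x|+|y|+|z|$ and
$\|{\bf x}\|_\infty=\max\{|x|,|y|,|z|\}$, and call $z$ the {\it height} of ${\bf x}$. Let
${\bf o}$ be the origin and let $W=[-1,1]^3$. We take
$$C=\{{\bf x}:\ \|{\bf x}\|_\infty\le 1,\ \|{\bf x}\|_1\le 2\},\qquad
T={\rm conv}\{{\bf o},\ (1,1,0),\ (1,0,1),\ (0,1,1)\}.$$
Then $\vol(\frac12C)=\frac56$ and $\vol(T)=\frac13$. The twelve edge vectors of $T$ are the
vertices of $C$, so $T-T=C=\frac12C-\frac12C$. Two translates $K+{\bf a}$ and $K+{\bf b}$ have
disjoint interiors exactly when ${\bf a}-{\bf b}\notin{\rm int}(K-K)$. Therefore each of $T+X$
and $\frac12C+X$ is a packing if and only if
$$\|{\bf a}-{\bf b}\|_\infty\ge 1\quad {\rm or}\quad \|{\bf a}-{\bf b}\|_1\ge 2
\qquad \mbox{for all distinct ${\bf a},{\bf b}\in X$}.\eqno (2.1)$$
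From now on $X$ is a set satisfying (2.1). This condition is preserved by translations, by sign
changes of the coordinates, and by permutations of the coordinates. If $n(\ell)$ is the number of
points of $X$ in $\ell W$, then the density of a packing $K+X$ is
$$\limsup_{\ell\to\infty}\frac{n(\ell)\vol(K)}{\vol(\ell W)},$$
and $\delta^t(K)$ is the supremum of these densities.

Consider the square column
$$P=\left\{(x,y,z):\ |x|<\tfrac12,\ |y|<\tfrac12,\ z\ge 0\right\}.$$
For ${\bf a}\in X$, define the {\it cell} $R({\bf a})$ by
$$R({\bf a})=\bigl((P\cap\{z<2\})+{\bf a}\bigr)\setminus\bigcup\,
\{P+{\bf b}:\ {\bf b}\in X,\ \mbox{${\bf b}$ is strictly higher than ${\bf a}$}\}.$$

\medskip\noindent
{\bf Lemma 2.1.} {\it Let $\nu>0$. If $\vol(R({\bf a}))\ge\nu$ for every $X$ satisfying $(2.1)$
and every ${\bf a}\in X$, then}
$$\delta^t(C)\le\frac{5}{6\nu}\qquad {\it and}\qquad \delta^t(T)\le\frac{1}{3\nu}.$$

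\medskip\noindent
{\bf Proof.} Let ${\bf a},{\bf b}\in X$ be distinct. If ${\bf b}$ is strictly higher than
${\bf a}$, then $R({\bf a})$ misses $P+{\bf b}$, which contains $R({\bf b})$. If they have the
same height, then $P+{\bf a}$ and $P+{\bf b}$ are disjoint, for otherwise
$\|{\bf a}-{\bf b}\|_\infty<1$ and $\|{\bf a}-{\bf b}\|_1<2$. So the cells are pairwise disjoint.
The cells of the points of $X\cap\ell W$ lie in $(\ell+2)W$, whence
$n(\ell)\,\nu\le\vol((\ell+2)W)$. Letting $\ell\to\infty$ gives both bounds. \hfill$\Box$

\head{3. Cuboctahedral Packings, A First Estimate}%
After a translation, it is enough to estimate $\vol(R({\bf o}))$ when ${\bf o}\in X$. The only
points of $X$ that affect this cell are those $(x,y,z)$ with $|x|<1$, $|y|<1$ and $z>0$. Call
such a point {\it low} if $z<1$ and {\it high} if $z\ge1$. By (2.1), a low point satisfies
$$|x|+|y|+z\ge2.\eqno (3.1)$$
In particular $x\ne0$ and $y\ne0$. The pair $(\epsilon,\eta)$ of the signs of $x$ and $y$ will
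be called its {\it type}. We identify the signs $\pm$ with the numbers $\pm1$.

The next lemma is a close relative of \cite[Lemma 2.4]{zong}.

\medskip\noindent
{\bf Lemma 3.1.} {\it There is at most one low point of each type.}

\medskip\noindent
{\bf Proof.} Suppose that ${\bf a}$ and ${\bf a}'$ are distinct low points of type
$(\epsilon,\eta)$, and put ${\bf c}=(\epsilon,\eta,1)$. In each coordinate, ${\bf c}-{\bf a}$ and
${\bf c}-{\bf a}'$ are nonzero, have the same sign, and are less than $1$ in absolute value.
Together with (3.1), this gives
$$\|{\bf a}-{\bf a}'\|_\infty<1\qquad {\rm and}\qquad
\|{\bf a}-{\bf a}'\|_1<\|{\bf c}-{\bf a}\|_1+\|{\bf c}-{\bf a}'\|_1\le2,$$
contrary to (2.1). \hfill$\Box$

\medskip
Let $h\in[1,2]$ be a number such that no high point has height less than $h$. Write the low point
of type $(\epsilon,\eta)$, if there is one, as
$$\bigl(\epsilon(1-u),\ \eta(1-v),\ h-w\bigr).\eqno (3.2)$$
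Then $0<u<1$, $0<v<1$ and $w>0$, and (3.1) becomes
$$u+v+w\le h.\eqno (3.3)$$
Put $V_{\epsilon\eta}=uvw$, and put $V_{\epsilon\eta}=0$ if there is no low point of this type.

\medskip\noindent
{\bf Lemma 3.2.}
$$\vol(R({\bf o}))\ge h-(V_{++}+V_{+-}+V_{-+}+V_{--})\ge h-4\left(\frac h3\right)^3.$$

\medskip\noindent
{\bf Proof.} The box $P\cap\{z<h\}$ has volume $h$. The columns of the high points miss it, and
the column of the low point (3.2) meets it in a box with edges $u$, $v$ and $w$. So the first
inequality follows from Lemma 3.1. The second follows from (3.3) and the inequality of the
arithmetic and geometric means. \hfill$\Box$

\medskip
The choice $h=1$ is always allowed, and gives $\vol(R({\bf o}))\ge23/27$. By Lemma 2.1, we
already have

\medskip\noindent
{\bf Corollary 3.1.}
$$\delta^t(C)\le\frac{45}{46}\qquad {\it and}\qquad \delta^t(T)\le\frac{9}{23}.$$

\head{4. Cuboctahedral Packings, A Short Computation}%
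The Main Theorem will follow from a sharp bound for the cell.

\medskip\noindent
{\bf Theorem 4.1.}
$$\vol(R({\bf o}))\ge\frac78.$$

\medskip
If all high points are well above height $1$, this is contained in Lemma 3.2. Otherwise a high
point restricts the four boxes, in the following way.

\medskip\noindent
{\bf Lemma 4.1.} {\it Let ${\bf b}=(p,q,h)$ be a high point, and let $(3.2)$ be a low point with
$\min\{u,v\}>h-1$. Then}
$$u\le-\epsilon p,\qquad {\it or}\qquad v\le-\eta q,\qquad {\it or}\qquad
2(u+v)\le h-\epsilon p-\eta q.$$

\medskip\noindent
{\bf Proof.} By sign changes we may assume that $\epsilon=\eta=1$. The low point minus ${\bf b}$
equals $(\alpha,\beta,-w)$, where $\alpha=1-u-p$ and $\beta=1-v-q$. Suppose that the first two
alternatives fail. Since $p<1$ and $q<1$, we then have
$$-u<\alpha<1\qquad {\rm and}\qquad -v<\beta<1.$$
Moreover, (3.3) and $\min\{u,v\}>h-1$ give $w<1-u$ and $w<1-v$. Thus $|\alpha|$, $|\beta|$ and
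$w$ are all less than $1$, and (2.1) forces
$$|\alpha|+|\beta|+w\ge2.$$
Hence $|\alpha|>1-w>u$, so that $\alpha>0$. In the same way $\beta>0$. The last display now reads
$u+v+p+q\le w$, and $w\le h-u-v$ by (3.3). This is the third alternative. \hfill$\Box$

\medskip
We also need some elementary bounds for the volume of a box.

\medskip\noindent
{\bf Lemma 4.2.} {\it If $u,v,w>0$, $u+v+w\le1$ and $t\ge\min\{u,v\}$, then}
$$32\,uvw\le\min\left\{\frac65,\ \ 2(u+v),\ \ 8t,\ \ \frac34+\frac32\,t,\ \ \frac9{10}+t\right\}.$$

\medskip\noindent
{\bf Proof.} The first bound holds because $32\,uvw\le32/27$. For the second, put $s=u+v$ and
note that $32\,uvw\le8s^2(1-s)\le2s$. With $m=\min\{u,v\}$ we have
$$32\,uvw\le8m(1-m)^2=\frac34+\frac32\,m-\frac14(4m-1)^2(3-2m),$$
which gives the third and the fourth. The fifth follows from the fourth if $t\le3/10$, and from
the first if $t\ge3/10$. \hfill$\Box$

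\medskip\noindent
{\bf Proof of Theorem 4.1.} Let $h$ be the smallest among $21/20$ and the heights of the high
points. It exists because $X$ has finitely many points in each bounded set. If no high point has
height $h$, then $h=21/20$, and Lemma 3.2 gives
$$\vol(R({\bf o}))\ge\frac{21}{20}-4\left(\frac7{20}\right)^3=0.8785>\frac78.$$

So assume that there is a high point ${\bf b}=(p,q,h)$. By sign changes we may take $p\ge0$ and
$q\ge0$. Put
$$\lambda=p/h,\qquad \mu=q/h,\qquad E_{\epsilon\eta}=32\,V_{\epsilon\eta}/h^3,\qquad
E=E_{++}+E_{+-}+E_{-+}+E_{--}.$$
It suffices to prove that $E\le4$. Indeed, since $1\le h\le21/20$, Lemma 3.2 then yields
$$\vol(R({\bf o}))\ge h-\frac{h^3}8=\frac78+\frac{(h-1)(7-h-h^2)}8\ge\frac78.$$
By (3.3), Lemma 4.2 applies to the numbers $u/h$, $v/h$, $w/h$ of each low point. In particular,
every $E_{\epsilon\eta}$ is at most $6/5$.

\medskip\noindent
{\bf Case 1.} {\it Some type has no low point, or has one with $\min\{u,v\}\le h-1$.} For this
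type $E_{\epsilon\eta}\le2/5$, by the bound $8t$ with $t=1/20$. Hence
$E\le\frac25+3\cdot\frac65=4$.

\medskip\noindent
{\bf Case 2.} {\it Every type has a low point with $\min\{u,v\}>h-1$.} Call a type {\it good} if
the third alternative of Lemma 4.1 holds for it. By the bound $2(u+v)$ in Lemma 4.2, a good type
satisfies
$$E_{\epsilon\eta}\le1-\epsilon\lambda-\eta\mu.\eqno (4.1)$$
Since $u,v>0$ and $p,q\ge0$, Lemma 4.1 shows that the type $(+,+)$ is good. It also shows that
$$\begin{array}{ll}
v/h\le\mu & \mbox{for the type $(+,-)$, if it is not good,}\\[2pt]
u/h\le\lambda & \mbox{for the type $(-,+)$, if it is not good,}\\[2pt]
\min\{u,v\}/h\le\lambda+\mu & \mbox{for the type $(-,-)$, if it is not good.}
\end{array}\eqno (4.2)$$
In the last situation Lemma 4.2 gives $E_{--}\le\frac9{10}+\lambda+\mu$. So (4.1) holds for
$(-,-)$, whether or not this type is good. It remains to look at the two mixed types.

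\medskip\noindent
{\bf Subcase 2.1.} {\it Both $(+,-)$ and $(-,+)$ are good.} Adding the four inequalities (4.1)
gives $E\le4$.

\medskip\noindent
{\bf Subcase 2.2.} {\it Exactly one of them is good.} By interchanging $x$ and $y$, we may assume
that it is $(+,-)$. Then (4.1), (4.2) and Lemma 4.2 give
$$E\le(1-\lambda-\mu)+(1-\lambda+\mu)+\left(\frac34+\frac32\,\lambda\right)+\frac65<4.$$

\medskip\noindent
{\bf Subcase 2.3.} {\it Neither of them is good.} Then (4.1), (4.2) and Lemma 4.2 give
$$E\le(1-\lambda-\mu)+\left(\frac9{10}+\mu\right)+\left(\frac9{10}+\lambda\right)+\frac65=4.$$

\medskip
Thus $E\le4$ in every case, and Theorem 4.1 follows. \hfill$\Box$

\medskip\noindent
{\bf Remark 4.1.} {\it The constant $7/8$ cannot be increased. The six points ${\bf o}$,
$(0,0,1)$ and $(\pm\frac34,\pm\frac34,\frac12)$ satisfy $(2.1)$, and for them $R({\bf o})$ is a
unit cube with four boxes of volume $1/32$ removed. Up to scaling and a permutation of the axes,
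these points belong to the lattice of \cite[Example 2.2]{zong}.}

\medskip\noindent
{\bf Proof of the Main Theorem.} By Theorem 4.1, Lemma 2.1 applies with $\nu=7/8$. Therefore
$$\delta^t(C)\le\frac56\cdot\frac87=\frac{20}{21}\qquad {\rm and}\qquad
\delta^t(T)\le\frac13\cdot\frac87=\frac8{21}.\eqno\Box$$

\end{document}
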